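\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textsc{opt}}
\newcommand{\ALG}{\textsc{alg}}

\title{One Bit of Advice per Request Suffices for Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Renault, Ros\'en and van Stee showed that online bin packing has a $(1+\eps)$-competitive algorithm with $O(\frac1\eps\log\frac1\eps)$ bits of advice per request. We show that a single bit per request gives asymptotic competitive ratio exactly $1$: our algorithm uses $N+O(\sqrt N\log N)$ bins, where $N$ is the optimum. No rate of advice below one bit per request achieves this ratio. With two bits per request, $N+O(\log^2N)$ bins suffice. For a strict competitive ratio of $1+\eps$, we show that $(1+o(1))\log\frac1\eps$ bits per request are necessary and sufficient. For scheduling on identical machines, under the makespan, machine covering and $\ell_p$ norm objectives, we reduce the advice from $O(\frac1\eps\log\frac1\eps)$ to $O(\log\frac1\eps)$ bits per request, and we prove a matching lower bound.
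\end{abstract}

\section{Introduction}

An online algorithm has to commit to a decision on each request while the later requests are still hidden. Competitive analysis measures what this ignorance costs. The theory of \emph{advice} asks how much information is needed to remove that cost. In the model of Emek et al.~\cite{EFKR}, an oracle that sees the whole input attaches $b$ bits to every request, and one studies the best competitive ratio as a function of $b$.

For bin packing, and for several scheduling problems on identical machines, Renault, Ros\'en and van Stee~\cite{RRS} proved that this ratio tends to $1$ as $b$ grows. Their algorithms are $(1+\eps)$-competitive with $b=O(\frac1\eps\log\frac1\eps)$, and they asked for the true trade-off between advice and competitive ratio.

In this paper, we show that for the asymptotic ratio of bin packing there is no trade-off in $b$. The ratio exceeds $1.54$ when $b=0$, and it is $1$ as soon as $b=1$. A dependence on $\eps$ remains for strictly competitive bin packing and for scheduling. In both cases we show that it is logarithmic.

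\subsection{Related Work.}

Besides the model of~\cite{EFKR}, there is the model of B\"ockenhauer et al.~\cite{BKKKM}, in which the algorithm reads a tape of advice at its own pace and is charged for the total number of bits read. As in~\cite{RRS}, we call these the \emph{online} and the \emph{semi-online} advice model. See~\cite{survey} for a survey. Below, $n$ is the number of requests and $N$ is the optimal number of bins.

Without advice, the best asymptotic ratio for bin packing lies between $1.54278$~\cite{BBDELlower} and $1.57829$~\cite{BBDELupper}; a recent preprint reports a small improvement of the upper bound~\cite{Martin}. In the semi-online model, a constant amount of advice gives a ratio arbitrarily close to $1.47012$~\cite{ADKRR}, and four bits already beat the lower bound for algorithms without advice~\cite{FGKS}. With $o(n)$ bits, the ratio stays above $1$. Boyar et al.~\cite{BKLL} proved a lower bound of $9/8$, which was raised to $7/6$ in~\cite{ADKRR} and to $4-2\sqrt2$ by Mikkelsen~\cite{Mikkelsen}.

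With linear advice, Boyar et al.~\cite{BKLL} obtained ratio $4/3+\eps$ from $2n+o(n)$ bits, and Zhao and Shen~\cite{ZS} obtained $5/4$ from $3n+o(n)$ bits. The work closest to ours is~\cite{RRS}, whose bounds are, to our knowledge, the best known for ratios near $1$. Even the semi-online version of its algorithm spends $\Theta(\log\frac1\eps)$ bits on the type of each large item. An exactly optimal packing needs $(n-2N)\log N$ bits~\cite{BKLL}. For the dual bin packing problem, Borodin et al.~\cite{BPS} write the rounded item sizes on the tape, so their advice depends on the bit length of the sizes. We make no assumption on bit lengths.

For makespan scheduling in the semi-online model, ratio $1+\eps$ is possible with advice whose total length does not grow with $n$~\cite{AH,Dohrau}. For a constant number of machines, polylogarithmic advice suffices for a wide class of objectives~\cite{BFKM}. These algorithms may read many bits before placing a job, which the online advice model does not allow. For that model, the best bound we know of is again that of~\cite{RRS}.

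\subsection{Our Results.}

We give a deterministic bin packing algorithm that receives one bit per request and uses $N+O(\sqrt N\log N)$ bins. Thus one algorithm is $(1+\eps)$-competitive for every $\eps>0$. A second bit reduces the additive error to $O(\log^2N)$. From this we obtain a strictly $(1+\eps)$-competitive algorithm with $\log\frac1\eps+2\log\log\frac1\eps+O(1)$ bits per request (Theorem~\ref{thm:bp}). For makespan, machine covering and the $\ell_p$ norm, we give $(1+\eps)$-competitive algorithms with $4\log\frac1\eps+O(1)$ bits per request (Theorem~\ref{thm:sched}).

Lower bounds accompany these results. Ratio $1$ for bin packing is impossible if advice arrives at any fixed rate below one bit per request (Theorem~\ref{thm:rate}). A strict ratio of $1+\eps$ needs $\log\frac1\eps-1$ bits per request; this follows directly from~\cite{BKLL} (Corollary~\ref{cor:strict}). Each of the scheduling problems needs $\Omega(\log\frac1\eps)$ bits per request for a suitable number of machines (Theorem~\ref{thm:schedlb}).

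\subsection{Our Techniques.}

Like~\cite{RRS}, we divide the items into types by the linear grouping of Fernandez de la Vega and Lueker~\cite{FL}. The algorithm then needs the type of each item and a plan that says which types share a bin. Our first observation is that a type costs only one bit, however many types there are. Types are intervals in the order by size. Hence an item that is not the first of its type shares its type with one of its two neighbours among the earlier items.

With one bit per request, nothing is left over for the plan, so some items are sacrificed to carry it. We keep the plan short by using geometric grouping and a basic solution of the configuration LP, as Karmarkar and Karp~\cite{KK} do. The part of the plan that concerns small items is carried by small items, which are cheap to sacrifice.

With two bits, we cut the input into phases of doubling length, and each phase carries the plan for the next. A plan assembles bins by repeatedly merging objects in pairs and regrouping the results. (Merging items was used for a different purpose by Rothvoss~\cite{Rothvoss} and Hoberg and Rothvoss~\cite{HR}.) The oracle never says which pairs to merge. It says only which merges would fit, and a count of the cells in a hyperplane arrangement shows that this takes few bits. The algorithm then finds a suitable set of merges itself.

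For scheduling, we keep the treatment of small jobs from~\cite{RRS}, but we replace machine patterns by the rounded current load of the machine that is to receive the job. Our lower bound on the rate of advice uses the binary search adversary behind the binary separation problem of~\cite{BKLL}.

\section{Preliminaries}

Logarithms have base $2$. Inside $O(\cdot)$, we read $\log x$ as $\max\{1,\log x\}$. Hidden constants are absolute unless stated otherwise.

\subsection{Online Advice Model.}
The input is a sequence $\sigma=r_1,\dots,r_n$. Together with $r_t$, the algorithm receives $b$ bits, which may depend on all of $\sigma$. It must serve $r_t$ knowing only the first $t$ requests and their advice. In particular, it is not given $n$. All algorithms are deterministic, and no limit is placed on the computation of the algorithm or the oracle.

\subsection{Competitive Analysis.}
An algorithm for a minimization problem is \emph{$c$-competitive} if $\ALG(\sigma)\le c\,\OPT(\sigma)+\zeta$ for some constant $\zeta\ge0$ and all $\sigma$. For maximization, the condition is $\ALG(\sigma)\ge\OPT(\sigma)/c-\zeta$. The algorithm is \emph{strictly} $c$-competitive if $\zeta=0$. Its \emph{asymptotic ratio} is the infimum of all $c$ for which it is $c$-competitive.

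\subsection{Bin Packing.}
Requests are items with real sizes in $(0,1]$, to be packed into as few bins of capacity $1$ as possible. The \emph{load} of a bin is the total size of its items. The \emph{sorted order} lists items by nonincreasing size, with ties broken by arrival time. The algorithm can evaluate this order on the items it has seen.

\subsection{Scheduling on $m$ Identical Machines.}
Requests are jobs of positive size, each to be assigned to one of $m$ machines. We write $L_i(S)$ for the load of machine $i$ in a schedule $S$, and $L(S)$ for the vector of loads. We consider minimizing the largest load (\emph{makespan}), maximizing the smallest load (\emph{machine covering}), and minimizing $\|L(S)\|_p$ for $1<p<\infty$.

\section{Online Algorithms with Advice for Bin Packing}

In this section we prove our main theorem.

\begin{theorem}\label{thm:bp}
There are online bin packing algorithms with the following guarantees on every sequence, where $N$ is the optimal number of bins.
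\begin{enumerate}
\item[(a)] With one bit of advice per request, at most $N+O(\sqrt N\log N)$ bins are used.
\item[(b)] With two bits of advice per request, at most $N+O(\log^2N)$ bins are used.
\item[(c)] For each $0<\eps\le1/2$, with $\log\frac1\eps+2\log\log\frac1\eps+O(1)$ bits of advice per request, at most $(1+\eps)N$ bins are used.
\end{enumerate}
\end{theorem}

We first give two tools that are common to (a) and (b), and then prove the three parts in order.

\subsection{Recovering Types and Removing Tiny Items.}

\begin{lemma}\label{lem:type}
Suppose the items of a sequence are partitioned into types, each of which is a possibly empty interval of the sorted order. Suppose the algorithm is told, for each nonempty type, the position in the sequence of the first item of that type. Then one bit per item allows it to determine the type of each item on arrival.
\end{lemma}

\begin{proof}
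Assume that the types of all items before $r$ are known. If $r$ is the first item of its type, its position identifies the type. Otherwise some earlier item $r'$ has the same type. If $r'$ precedes $r$ in the sorted order, consider the predecessor of $r$ in that order among the items seen so far. It equals $r'$ or lies between $r'$ and $r$, so it has the type of $r$. If $r'$ follows $r$, the same holds for the successor. The bit says which of the two neighbours to copy the type from.
\end{proof}

For an integer $q\ge2$, let $Q=2^q$. A sequence is \emph{$q$-normal} if its optimum is at most $Q$ and all its items are larger than $Q^{-2}$. Such a sequence has fewer than $Q^3$ items. A \emph{word} is a field of $3q$ bits, so it can hold any position in the sequence or any number of items.

\begin{lemma}\label{lem:normal}
Let $b\ge1$. Suppose that for each $q\ge2$, an algorithm $A_q$ with $b$ bits per request packs every $q$-normal sequence $\sigma'$ into at most $\OPT(\sigma')+f(q)$ bins. Then a single algorithm with $b$ bits per request packs every nonempty sequence into at most $N+f(q)+q+2$ bins, where $q=\lceil\log(4N)\rceil$.
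\end{lemma}

\begin{proof}
The first $q$ requests carry $q$ in unary, as $1^{q-1}0$, and each is put into a bin of its own. After that, call an item \emph{tiny} if its size is at most $Q^{-2}$. Tiny items are packed by \textsc{next fit} into \emph{containers} of capacity $1/Q$: when an item does not fit into the current container, a new container is opened.

We feed a sequence $\sigma'$ to $A_q$. Each item that is not tiny is passed on unchanged. Each container is passed on, at the moment it is opened, as an item of size $1/Q$. Every request of $\sigma'$ is thus caused by a distinct request of $\sigma$, which carries its advice.

All containers but the last are filled to a fraction of more than $1-1/Q$. So the total size of $\sigma'$ is at most $N/(1-1/Q)+1/Q$. Take an optimal packing of $\sigma$ and keep only the items that were passed on unchanged. Add the containers one by one, using a new bin only when a container fits nowhere else. If this gives $B>N$ bins, then all but the last have load above $1-1/Q$. As $Q\ge4N\ge4$,
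\[
B-1\le\frac{N}{(1-1/Q)^2}+\frac1{Q-1}\le N\Bigl(1+\frac4Q\Bigr)+\frac13\le N+\frac43 .
\]
Hence $\OPT(\sigma')\le N+2\le Q$. So $\sigma'$ is $q$-normal, and the bound follows.
\end{proof}

In the next two subsections, the input is $q$-normal, the algorithm knows $q$, and $\OPT$ denotes the optimum of this input. Since $Q<8N$ in Lemma~\ref{lem:normal}, it suffices to achieve $f(q)=O(q\sqrt Q)$ with one bit and $f(q)=O(q^2)$ with two.

\subsection{Asymptotically Optimal Algorithm with One Bit.}

Let $D=\lceil\sqrt Q\rceil$. For $0\le c<2q$, \emph{class} $c$ consists of the items with sizes in $(2^{-c-1},2^{-c}]$. The algorithm can see the class of an item without advice. Cut the sorted list of class $c$ into \emph{types} of $D2^c$ consecutive items, where the last type may be smaller. Let $K_c$ be the number of these types, and let $K=\sum_cK_c$. Every type except the last of its class has total size above $D/2$, which gives the following.

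\begin{fact}\label{fact:K}
$K\le2Q/D+2q=O(D)$.
\end{fact}

The \emph{rounded size} of a type is the size of its largest item. A \emph{pattern} is a multiset of types whose rounded sizes sum to at most $1$. A bin with a given pattern has one \emph{slot} for each entry of the pattern.

\begin{lemma}\label{lem:lp}
There are patterns $p_1,\dots,p_P$ with $P\le K$, and positive integers $x_1,\dots,x_P<Q^3$ with $\sum_ix_i\le\OPT+2qD+K$, such that taking $x_i$ bins with pattern $p_i$, for every $i$, provides a slot of the right type for every item.
\end{lemma}

\begin{proof}
Give each item the rounded size of its type. The first type of class $c$ fits into $D$ bins, with $2^c$ items per bin. The items of any other type fit into the places that the preceding type of the class occupies in an optimal packing of the original items. So the rounded items fit into $\OPT+2qD$ bins.

Consider the linear program with a variable $x_p\ge0$ for each pattern $p$ that minimizes $\sum_px_p$ subject to there being at least as many slots as items of each type. Its value is at most $\OPT+2qD$, and also at most the number of items. It has $K$ constraints, so a basic optimal solution has at most $K$ nonzero variables. Round these up.
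\end{proof}

We call the bins of Lemma~\ref{lem:lp} \emph{planned bins}. The algorithm also uses \emph{side bins}, for the items whose advice describes the planned bins.

\subsubsection{Formal Advice Definition.}

\paragraph{General header.}
The first $3q(P+1)$ requests carry the words $P,x_1,\dots,x_P$, one bit at a time. Each of these items gets its own side bin.

\paragraph{Class headers.}
After the general header, the next items of class $c$ carry the header of class $c$, one bit at a time. They are packed into side bins reserved for this class, $2^c$ to a bin. The items of class $c$ that arrive after this header is complete are \emph{regular}. The header consists of the following words.
\begin{enumerate}
\item The number $K_c$.
\item For $i=1,\dots,P$, the number of entries of $p_i$ that belong to class $c$, followed by the types of these entries.
\item For each type of class $c$, the position of its first regular item among the regular items of class $c$, or $0$ if there is none.
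\end{enumerate}
Let $a_c$ be the total number of entries of class $c$ in $p_1,\dots,p_P$. The header has $1+P+a_c+K_c$ words. This length does not depend on the values in the third part, so the regular items are determined before those values are chosen. The algorithm can tell from the words it has read where each header ends. If the input or a class ends during a header, the rest of that header is never needed.

\paragraph{Regular items.}
A regular item carries the bit of Lemma~\ref{lem:type}, applied to the sequence of regular items of its class. The algorithm finds the type of the item and puts it into a free slot of that type in a planned bin. It knows these slots from the two headers, and a free one exists by Lemma~\ref{lem:lp}.

\begin{proof}[Proof of Theorem~\ref{thm:bp}(a)]
An entry of class $c$ has rounded size above $2^{-c-1}$, so $\sum_ca_c2^{-c}\le2P$. The number of side bins is therefore at most
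\[
3q(P+1)+\sum_{c=0}^{2q-1}\Bigl(1+3q\,(1+P+a_c+K_c)\,2^{-c}\Bigr)
\le 3q(P+1)+2q+3q(2+4P+K).
\]
This is $O(qD)$ by Fact~\ref{fact:K} and $P\le K$. There are $\OPT+O(qD)$ planned bins by Lemma~\ref{lem:lp}. Apply Lemma~\ref{lem:normal} with $f(q)=O(q\sqrt Q)$.
\end{proof}

\subsection{Polylogarithmic Additive Error with Two Bits.}

This algorithm works in phases of consecutive requests. Between phases, each nonempty bin is either \emph{live} or \emph{closed}, and a closed bin is never used again. We maintain the following invariant.
\begin{quote}
(I) Regard each live bin as a single item whose size is its load. Then the live bins and the items still to arrive can be packed into $\OPT$ \emph{target bins}, with at most one live bin in each target bin.
\end{quote}
The target bins are known only to the oracle. The main step is the following lemma.

\begin{lemma}\label{lem:phase}
There is an absolute integer constant $\gamma$ with the following property. Suppose that (I) holds at the start of a phase, and let $M$ be the number of live bins plus the number of items in the phase. For every integer $D\ge1$ known to the algorithm, there is a \emph{plan} of at most $\gamma q(M/D+q)$ bits such that, given the plan at the start of the phase and one bit with each item, the algorithm packs the phase, closes at most $8D+12q$ bins, and restores (I).
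\end{lemma}

We will use a standard bound on hyperplane arrangements (see~\cite{Buck}), and include its short proof.

\begin{lemma}\label{lem:signs}
Any $J$ linear forms on $\mathbb R^\kappa$ take at most $(2J+1)^\kappa$ different sign vectors in $\{-,0,+\}^J$.
\end{lemma}

\begin{proof}
Let $F(J,\kappa)$ be the maximum number of sign vectors, so $F(0,\kappa)=F(J,0)=1$. The first $J-1$ forms divide $\mathbb R^\kappa$ into convex cells of constant sign vector. The last form splits a cell into at most three. It can split a cell only if it is a nonzero form and its kernel meets the cell, and such a kernel meets at most $F(J-1,\kappa-1)$ cells. By induction,
\[
F(J,\kappa)\le F(J-1,\kappa)+2F(J-1,\kappa-1)\le(2J-1)^{\kappa-1}(2J+1)\le(2J+1)^\kappa.\qedhere
\]
\end{proof}

\subsubsection{Objects, Layouts and Grouping.}

Fix a phase and a packing as in (I). Let $R_i$ be $1$ minus the total size of the items of \emph{later} phases in target bin $i$.

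We work with \emph{objects}, each of which has a size and one of two colours, \emph{anchored} or \emph{free}. Initially, the live bins are the anchored objects and the items of the phase are the free objects. A \emph{layout} of a family of objects is an assignment of them to the target bins in which bin $i$ receives total size at most $R_i$ and at most one anchored object. By (I), the initial objects have a layout. Whether an assignment is a layout depends only on sizes and colours.

Let $X$ be part of a family that has a layout. To \emph{group $X$ with parameter $d$}, we do the following for each colour separately. List the objects of $X$ of that colour by nonincreasing size. Cut the list into groups of $d$, where the last group may be smaller. Raise the size of each object to the largest size in its group. Finally, \emph{discard} the objects of the first group.

\begin{fact}\label{fact:group}
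Grouping creates at most $|X|/d+2$ groups and discards at most $2d$ objects. All sizes remain at most $1$. The remaining family has a layout in which the objects outside $X$ stay where they were, and the remaining objects of $X$ use only places that objects of $X$ held before.
\end{fact}

\begin{proof}
Move each remaining object of $X$ to the place of the object $d$ positions before it in its list. That object has the same colour and lies in the preceding group. So its old size is at least the raised size of the object that replaces it. The other claims are immediate.
\end{proof}

\subsubsection{Formal Advice Definition.}

The plan is built in stages $\lambda=0,1,\dots$, and stage $\lambda$ groups with parameter $d_\lambda=\lceil(3/4)^\lambda D\rceil$.

\paragraph{Stage 0.}
Group all initial objects with parameter $d_0=D$, listing the items in sorted order and breaking ties between live bins by opening time. The groups of items, including the discarded group, are the \emph{types}. Replace each item by a \emph{slot} of its type, with the raised size. Any item of a type fits into any slot of that type.

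The plan records the number of items in the phase, which determines the number of slots of each type. It also records the position of the first item of each type. The algorithm computes the groups of the live bins itself, from their loads.

Call the objects that were not discarded \emph{active}. Later stages also produce \emph{finished} objects, of which there are none yet. The following conditions hold now, and they will hold after every stage.
\begin{enumerate}
\item[(i)] The active, finished and discarded objects partition the slots and the live bins. An anchored object contains exactly one live bin, and a free object contains none. The size of an object is at most $1$, and it is at least the total size of its slots plus the load of its live bin, if any.
\item[(ii)] The active objects are divided into groups, and the objects of a group have equal colour and size.
\item[(iii)] The algorithm knows the contents and status of every object, and the groups of the active objects. It need not know the sizes.
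\item[(iv)] The active and finished objects have a layout in which each finished object is the only object in its target bin.
\end{enumerate}

\paragraph{Stage $\lambda\ge1$: the oracle's draft.}
This stage takes place if some object is active. Using the layout in (iv), the oracle first makes a draft.
\begin{enumerate}
\item Every active object that is alone in its target bin is finished.
\item In each other target bin, the active objects are divided into pairs and at most one singleton. Each part is merged into a new object, whose size is the sum of the sizes in the part. The new object is anchored if the part contains an anchored object, and free otherwise.
\item The new objects are grouped with parameter $d_\lambda$.
\end{enumerate}
By Fact~\ref{fact:group}, the outcome of the draft has a layout as in (iv).

Let $v_1,\dots,v_G$ be the sizes associated with the groups that were active at the start of the stage. Let $z_1,\dots,z_{G'}$ be the raised sizes of the new groups, including the discarded ones. The plan records:
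\begin{itemize}
\item the number $G'$ and, for each old group, how many of its objects were finished;
\item for each new group, its cardinality, its colour, and whether it is discarded;
\item the table of truth values of all the inequalities
\[
v_g\le z_k\qquad\text{and}\qquad v_g+v_h\le z_k\qquad(1\le g\le h\le G,\quad 1\le k\le G').
\]
\end{itemize}
Put $\kappa=G+G'$. There are at most $\kappa^3$ inequalities in $\kappa$ real variables. By Lemma~\ref{lem:signs}, at most $(2\kappa^3+1)^\kappa$ tables can occur. The list of possible tables depends only on $G$ and $G'$, and the plan gives the index of the table in this list. As $\kappa\le2M<2Q^3$, the whole record of the stage has $O(q\kappa)$ bits.

\paragraph{Stage $\lambda\ge1$: the algorithm's reconstruction.}
A \emph{realization} of the record consists of a choice of active objects to finish, a partition of the other active objects into parts with one or two members, and an assignment of the parts to the new groups. It must satisfy three conditions.
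\begin{itemize}
\item Each old group has the recorded number of objects finished, and each new group receives the recorded number of parts.
\item A part assigned to an anchored group has exactly one anchored member. A part assigned to a free group has none.
\item The sizes in a part assigned to group $k$ sum to at most $z_k$.
\end{itemize}
The algorithm can test all three conditions, the last one by means of the table. A realization exists, because the draft is one. The algorithm takes the first realization in a fixed enumeration. It finishes the chosen objects and merges each part assigned to group $k$ into an object of size $z_k$. The new objects in discarded groups are discarded, and the others become the active objects.

The oracle computes the same realization and adopts it in place of its draft. Conditions (i)--(iii) hold by construction. The finished and active objects of the realization correspond one-to-one to those of the draft, with equal status, colour and size. So the layout of the draft carries over, and (iv) holds as well.

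\paragraph{Packing the phase.}
When no active object remains, each finished or discarded object is given a real bin. This is its live bin if the object is anchored, and a new bin otherwise. Each item of the phase comes with the bit of Lemma~\ref{lem:type}, and the algorithm puts it into an unused slot of its type. At the end of the phase, the bins of the discarded objects are closed, and the bins of the finished objects become the live bins.

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Each type has as many slots as items, so every item is packed and every slot is filled. By (i), no bin overflows. By (i) and (iv), invariant (I) holds at the end of the phase.

A target bin with $a\ge2$ active objects yields $\lceil a/2\rceil\le2a/3$ new objects. Hence at most $(2/3)^\lambda M$ objects are grouped in stage $\lambda$. Since $M<2^{3q}$, there are none once $\lambda\ge6q$, and so the construction ends. By Fact~\ref{fact:group}, the number of discarded objects is at most
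\[
\sum_{\lambda<6q}2d_\lambda\le8D+12q.
\]
Stage $\lambda$ creates at most $(2/3)^\lambda M/d_\lambda+2\le(8/9)^\lambda M/D+2$ groups. So at most $9M/D+12q$ groups are created in total. Each group accounts for $O(q)$ bits in the stage that creates it and $O(q)$ bits in the next stage. The plan therefore has $O(q(M/D+q))$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}(b)]
Let $D=8\gamma q$ and $T=8\gamma q^2$. Phase $0$ consists of the first $T$ items. Each is put into its own bin, which is then closed, so (I) holds after phase $0$. For $j\ge1$, phase $j$ consists of the requests $r_t$ with $2^{j-1}T<t\le2^jT$. It is packed by Lemma~\ref{lem:phase}, using the first advice bit of each request.

The second advice bits of phase $j-1$ spell out the plan for phase $j$, padded with zeros. These bits do not affect the packing of phase $j-1$, so the definition is not circular. Every live bin contains an earlier item, so $M\le2^jT$ in phase $j$. The plan thus has at most
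\[
\gamma q\Bigl(\frac{2^jT}{D}+q\Bigr)=\frac{2^jT}8+\frac T8\le2^{j-2}T
\]
bits. Phase $j-1$ has at least this many requests, so the plan arrives in time.

There are at most $3q$ phases after phase $0$. The number of closed bins is therefore at most $T+3q(8D+12q)=O(q^2)$. By (I), at most $\OPT$ bins are live at the end. Apply Lemma~\ref{lem:normal} with $f(q)=O(q^2)$.
\end{proof}

\subsection{Strict $(1+\eps)$-Competitive Algorithm.}

As in~\cite{RRS}, we treat inputs with a small optimum separately.

\begin{proof}[Proof of Theorem~\ref{thm:bp}(c)]
Let $N_0=\lceil C\eps^{-1}\log^2(1/\eps)\rceil$, where $C$ is a large enough absolute constant that the additive error in part (b) is at most $\eps N$ whenever $N>N_0$. One bit of advice says whether $N>N_0$. If so, we run the algorithm of part (b). If not, $\lceil\log N_0\rceil$ further bits name the bin of each item in an optimal packing.
\end{proof}

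\section{Online Algorithms with Advice for Scheduling}

Call a norm on $\mathbb R^m$ \emph{admissible} if it is invariant under permutations of the coordinates and nondecreasing in each coordinate on nonnegative vectors. The makespan and the $\ell_p$ norms are admissible.

\begin{theorem}\label{thm:sched}
Let $0<\eps\le1/2$, and let $m$ be arbitrary. For minimizing any admissible norm of the loads, and for machine covering, there is a strictly $(1+\eps)$-competitive algorithm with $4\log\frac1\eps+O(1)$ bits of advice per request.
\end{theorem}

\subsection{General Framework.}

Let $\delta=1/\lceil4/\eps\rceil$. The oracle fixes an optimal schedule $S^*$ and a scale $U>0$, both depending on the objective. The algorithm never learns $U$. A job is \emph{small} if its size is at most $\delta U$. A \emph{run} is a set of jobs that are consecutive in the subsequence of small jobs. The next lemma is from~\cite{RRS}; we include the argument.

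\begin{lemma}\label{lem:runs}
The small jobs of $S^*$ can be reassigned to give a schedule $S'$ in which the small jobs on each machine form a run and $|L_i(S')-L_i(S^*)|\le\delta U$ for all $i$. A machine with no small job in $S^*$ has none in $S'$.
\end{lemma}

\begin{proof}
Let $Y_i$ be the total size of the small jobs on machines $1,\dots,i$ in $S^*$. Assign the small jobs so that, for every $i$, machines $1,\dots,i$ together get the shortest prefix of the small jobs with total size at least $Y_i$. This prefix has size in $[Y_i,Y_i+\delta U]$. Taking differences for consecutive values of $i$ gives the claims.
\end{proof}

A \emph{piece} is either a job that is not small or the nonempty run of a machine in $S'$. A piece arrives when its first job does. The oracle chooses an integer $B$ known to the algorithm, and a nonnegative integer \emph{weight} for each piece. The \emph{level} of a machine is the minimum of $B$ and the total weight of the pieces it has received so far.

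\begin{lemma}\label{lem:levels}
With $2\lceil\log(B+1)\rceil+2$ bits per request, an online algorithm can assign each piece to a single machine whose level at that moment equals the level of the machine that receives the piece in $S'$. The resulting schedule $S$ has the same multiset of final levels as $S'$.
\end{lemma}

\begin{proof}
Two bits say whether the job is not small, starts a run, or continues a run. In the last case it joins the previous small job. In the other cases, the advice gives the level of the job's machine in $S'$ just before and just after the piece arrives. The algorithm chooses a machine with the first level and records the second as its new level. By induction, the multisets of levels in $S$ and $S'$ agree at all times, so such a machine exists.
\end{proof}

In both applications below, we measure weights in units of $u=\delta^2U$ and take $B=O(\delta^{-2})$. The advice then has $4\log\frac1\eps+O(1)$ bits per request.

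\subsection{Minimum Makespan and the $\ell_p$ Norm.}

Fix an admissible norm, and let $U$ be the total size of the jobs divided by $m$. The vector $(U,\dots,U)$ is the average of all permutations of $L(S^*)$, so its norm is at most $\OPT$. Among the optimal schedules, let $S^*$ minimize the sum of the squared loads.

\begin{lemma}\label{lem:huge}
In $S^*$, every machine with at least two jobs has load at most $2U$.
\end{lemma}

\begin{proof}
Suppose that such a machine has load $x>2U$, and let $v\le x/2$ be the size of its smallest job. Some machine has load $y\le U<x-v$. Move the job there. The new pair of loads $(x-v,y+v)$ is a proper convex combination of $(x,y)$ and $(y,x)$. So the norm does not increase and the sum of squares decreases, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sched} for norms]
Call a job \emph{huge} if it is larger than $2U$. By Lemmas~\ref{lem:runs} and~\ref{lem:huge}, each huge job is alone on its machine in $S^*$ and in $S'$, and every other machine has $L_i(S^*)\le2U$.

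Let $B=4/\delta^2+1$. Give huge jobs weight $B$, and give every other piece of size $s$ weight $\lceil s/u\rceil$. This rounding increases a job that is not small by a factor of at most $1+\delta$, and it increases a run by at most $u$. So if machine $i$ has no huge job, its total weight $w_i$ in $S'$ satisfies
\[
u\,w_i\le(1+\delta)\bigl(L_i(S^*)+\delta U\bigr)+\delta^2U\le(1+\delta)L_i(S^*)+2\delta U\le4U .
\]
In particular, $w_i<B$.

Apply Lemma~\ref{lem:levels}. Each huge job goes to a machine of level $0$, which is empty because all weights are positive. No piece is ever sent to a machine of level $B$. So the huge jobs are also alone in $S$. The other machines of $S$ can be matched to those of $S'$ by level, and each has load at most $u$ times its level. After renumbering the machines, $L_i(S)\le(1+\delta)L_i(S^*)+2\delta U$ for all $i$. Hence
\[
\|L(S)\|\le(1+\delta)\|L(S^*)\|+2\delta\|(U,\dots,U)\|\le(1+3\delta)\OPT\le(1+\eps)\OPT.\qedhere
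\]
\end{proof}

\subsection{Machine Covering.}

\begin{proof}[Proof of Theorem~\ref{thm:sched} for machine covering]
If $\OPT=0$, every schedule is optimal. Otherwise, let $S^*$ be any optimal schedule, and let $U=\OPT$ and $B=1/\delta^2$. Give a piece of size $s$ weight $\lfloor s/u\rfloor$. This rounding keeps at least a fraction $1-\delta$ of each job that is not small, and it loses at most $u$ on a run. So the total weight $w_i$ of machine $i$ in $S'$ satisfies
\[
u\,w_i\ge(1-\delta)(U-\delta U)-\delta^2U=(1-2\delta)U.
\]
As $uB=U$, all final levels in $S'$ are at least $(1-2\delta)U/u$. By Lemma~\ref{lem:levels}, the same is true in $S$. The load of a machine is at least $u$ times its level. So every load in $S$ is at least $(1-2\delta)\OPT\ge\OPT/(1+\eps)$.
\end{proof}

\section{Lower Bounds}

\subsection{Bin Packing.}

To allow fractional rates of advice, we state the first bound for algorithms that read an advice tape from left to right. An algorithm with $b$ bits per request is the special case that has read $bt$ bits when it serves $r_t$. Let $H$ be the binary entropy function, and let $\varphi=(1+\sqrt5)/2$.

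\begin{theorem}\label{thm:rate}
Let $0<\eps\le1/36$, and consider a $(1+\eps)$-competitive bin packing algorithm.
\begin{enumerate}
\item[(a)] If it has always read at most $\rho t+o(t)$ bits when it serves $r_t$, then $\rho\ge1-H(3\sqrt\eps)$.
\item[(b)] If it reads at most $\beta n+o(n)$ bits on sequences of length $n$, then $\beta\ge\log\varphi-H(3\sqrt\eps)$.
\end{enumerate}
In particular, asymptotic ratio $1$ requires $\rho\ge1$ and $\beta\ge\log\varphi>0.694$.
\end{theorem}

\begin{proof}
Let $k=\lceil1/\sqrt\eps\rceil$, let $T$ be large, and let $w\in\{0,1\}^T$ have exactly $\ell$ ones. Start with the interval $(\frac1{k+1},\frac1k)$. For $t=1,\dots,T$, the size of $r_t$ is the midpoint of the current interval. If $w_t=1$, call $r_t$ \emph{low} and continue with the upper half of the interval. Otherwise call it \emph{high} and continue with the lower half. Let $\theta$ be the midpoint of the final interval. Low items are smaller than $\theta$, and high items are larger. The sequence ends with $\ell$ \emph{closing} items of size $1-\theta$.

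Pairing the low items with the closing items shows that $\OPT\le\ell+\lceil(T-\ell)/k\rceil\le T$. No two closing items share a bin. Call a bin of the algorithm \emph{plain} if it ends up with no closing item, and put $\Delta=\eps T+\zeta+1$. There are at most $(T-\ell)/k+\Delta$ plain bins.

A bin with a closing item holds at most one other item, since $2/(k+1)>\theta$, and that item is low. Thus all $T-\ell$ high items are in plain bins. A plain bin holds at most $k$ items, so at most $k\Delta$ low items are in plain bins.

Now guess that $w_t=1$ exactly when the algorithm puts $r_t$ into an empty bin. The guess is wrong only if a high item opens a bin or a low item joins a nonempty bin. In both cases the bin is plain. For large $T$, the number of wrong guesses is therefore at most
\[
T/k+\Delta+k\Delta\le(2\sqrt\eps+2\eps)T+O_{\eps,\zeta}(1)\le3\sqrt\eps\,T.
\]

Suppose the algorithm reads at most $A$ bits during the first $T$ requests. The first $A$ bits of the tape and the set of wrong guesses determine $w$. Indeed, $w_1,\dots,w_{t-1}$ determine $r_1,\dots,r_t$, so we can simulate the algorithm on $r_t$, make the guess, and correct it if necessary. Since $3\sqrt\eps\le1/2$, there are at most $2^{H(3\sqrt\eps)T}$ possible sets of wrong guesses. Hence
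\[
A\ge\log\binom T\ell-H(3\sqrt\eps)\,T.
\]
For (a), take $\ell=\lfloor T/2\rfloor$. For (b), take $\ell=\lfloor T/\varphi^2\rfloor$, and use $n=T+\ell$ and $H(\varphi^{-2})=(1+\varphi^{-2})\log\varphi$. In both cases, let $T\to\infty$.
\end{proof}

For the strict ratio we use Theorem~1 of Boyar et al.~\cite{BKLL}: an algorithm that is optimal on all sequences of length $n\ge2N$ with optimum $N$ needs at least $(n-2N)\log N$ bits of advice in total.

\begin{corollary}\label{cor:strict}
For $0<\eps\le1/2$, a strictly $(1+\eps)$-competitive bin packing algorithm needs at least $\log\frac1\eps-1$ bits per request.
\end{corollary}

\begin{proof}
Let $N=\lceil1/\eps\rceil-1\ge1/(2\eps)$. Since $(1+\eps)N<N+1$, the algorithm is optimal on all sequences with optimum $N$. So $bn\ge(n-2N)\log N$ for all large $n$, which gives $b\ge\log N$.
\end{proof}

\subsection{Scheduling.}

\begin{theorem}\label{thm:schedlb}
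Let $m\ge2$. If $\eps<1/(5m^2)$, a $(1+\eps)$-competitive algorithm for makespan or machine covering on $m$ machines needs at least $\frac12\log(m/e)$ bits per request. The same holds for the $\ell_p$ norm if $\eps<c_pm^{-5}$, where $c_p>0$ depends only on $p$.
\end{theorem}

Taking the largest permitted $m$ gives a bound of $\Omega(\log\frac1\eps)$ as $\eps\to0$, for each fixed objective. This matches Theorem~\ref{thm:sched}.

\begin{proof}
Let $\Lambda=5m^2$, and let $\pi$ be a permutation of $\{1,\dots,m\}$. The first $2m$ jobs have sizes $m,2m,\dots,m^2$ and $1,2,\dots,m$. The last $m$ jobs have sizes $\Lambda-mi-\pi(i)$ for $i=1,\dots,m$. There is a \emph{balanced} schedule, in which all loads equal $\Lambda$, and it is optimal for all three objectives.

Any schedule that is not balanced has a load of at least $\Lambda+1$ and a load of at most $\Lambda-1$. For makespan and machine covering, it thus misses the optimum by a factor of at least $1+1/\Lambda$. For the $\ell_p$ norm, let $g(x)=x^p-\Lambda^p-p\Lambda^{p-1}(x-\Lambda)$. This function is nonnegative for $x\ge0$ and increasing for $x\ge\Lambda$. The loads sum to $m\Lambda$, so Taylor's theorem gives
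\[
\sum_iL_i^p=m\Lambda^p+\sum_ig(L_i)\ge m\Lambda^p+g(\Lambda+1)\ge m\Lambda^p+\tfrac14p(p-1)\Lambda^{p-2}.
\]
The factor is therefore at least $1+c_pm^{-5}$ for some $c_p>0$.

In each case the factor exceeds $1+\eps$. Multiplying all sizes by one large constant, independent of $\pi$, makes the additive term $\zeta$ irrelevant. So we may assume that the algorithm outputs a balanced schedule for every $\pi$.

The last $m$ jobs are larger than $\Lambda/2$, so they go to distinct machines. The loads after $2m$ requests must then be the numbers $mi+\pi(i)$ in some order, and these numbers determine $\pi$. The first $2m$ jobs do not depend on $\pi$. Hence their advice must distinguish all permutations, and $2^{2mb}\ge m!\ge(m/e)^m$.
\end{proof}

\section{Comparison to the Semi-Online Advice Model}

The algorithm of Theorem~\ref{thm:bp}(a) can be run from a tape of $n$ bits. It uses less advice and has a better ratio than the linear-advice algorithms of~\cite{BKLL,ZS,RRS}. Since a tape can be read ahead, the smaller additive error of part (b) costs only a lower-order term in this model.

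\begin{corollary}\label{cor:tape}
In the semi-online model, $n+O(n/\log n)$ bits suffice to pack every sequence into $N+O(\log^2N)$ bins.
\end{corollary}

\begin{proof}
Use the reduction of Lemma~\ref{lem:normal}, and treat the resulting $q$-normal sequence as a single phase. Invariant (I) holds at the start, as there are no live bins. Apply Lemma~\ref{lem:phase} with $D=q^2$, reading the plan from the tape. This uses $N+O(q^2)$ bins. Apart from at most one bit per request, it reads $O(M/q+q^2)$ bits, where $M\le\min\{n,2^{3q}\}$ and $q=O(\log n)$. This is $O(n/\log n)$.
\end{proof}

Together with Theorem~\ref{thm:rate}(b), this places the total advice needed for asymptotic ratio $1$ between $(\log\varphi-o(1))n$ and $n$ bits.

\section{Conclusions}

One bit of advice per request is enough for asymptotically optimal bin packing, and no smaller rate is. For strictly $(1+\eps)$-competitive bin packing the right number of bits is $(1+o(1))\log\frac1\eps$, and for the scheduling problems it is $\Theta(\log\frac1\eps)$.

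We have not shown that the additive errors in Theorem~\ref{thm:bp} are optimal. In particular, we do not know whether one bit per request allows a polylogarithmic error, or whether a constant number of bits allows a constant error. We also leave open the leading constants for scheduling and for bin packing in the semi-online model, and whether the two-bit algorithm can be made to run in polynomial time.

\end{document}
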